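# A short proof that Gurariĭ operators are generic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Garbulińska-Węgrzyn proved that the Gurariĭ operators form a dense $G_\delta$ set among the contractions on the Gurariĭ space $\mathbb G$, in the strong operator topology. We give a short proof from the definition of $\mathbb G$, the Hahn–Banach theorem and Baire's theorem. The idea is that the Gurariĭ property of an operator need only be tested against one extension: the coordinate projection $\mathbb G\oplus_\infty\mathbb G\to\mathbb G$, viewed over the graph of the operator. The existence of Gurariĭ operators is not assumed, and follows from the proof.

## 1. Introduction

All spaces are real and all operators are linear and bounded. A *contraction* is an operator of norm at most $1$. An injective operator $f$ is *$\varepsilon$-isometric* if
$$(1-\varepsilon)\|a\|<\|fa\|<(1+\varepsilon)\|a\|\qquad\text{for all }a\neq0 .$$
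The *Gurariĭ space* $\mathbb G$ is the separable Banach space, constructed in [5] and unique up to isometry [9], with the following property.

> **(E)** If $A_0\subseteq A$ are finite-dimensional normed spaces and $\varepsilon>0$, then every isometric embedding $A_0\to\mathbb G$ extends to an $\varepsilon$-isometric operator $A\to\mathbb G$.

Let $\mathcal B$ be the set of contractions $\mathbb G\to\mathbb G$ with the strong operator topology. If $(d_k)$ is a dense sequence in the closed unit ball of $\mathbb G$, this topology is given by the complete metric $\sum_k2^{-k}\|Gd_k-Hd_k\|$.

**Definition.** An operator $G\in\mathcal B$ is *Gurariĭ* if the following holds. Suppose we are given

- $\varepsilon>0$ and a contraction $T\colon A\to B$ between finite-dimensional normed spaces,
- subspaces $A_0\subseteq A$ and $B_0\subseteq B$ with $T(A_0)\subseteq B_0$,
- isometric embeddings $i_0\colon A_0\to\mathbb G$ and $j_0\colon B_0\to\mathbb G$ with $Gi_0=j_0T|_{A_0}$.

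Then $i_0$ and $j_0$ extend to $\varepsilon$-isometric operators $i\colon A\to\mathbb G$ and $j\colon B\to\mathbb G$ with $Gi=jT$.

**Theorem 1** (Banakh and Garbulińska-Węgrzyn [1]). *The Gurariĭ operators form a dense $G_\delta$ subset of $\mathcal B$.*

### Previous work

Garbulińska-Węgrzyn and Kubiś [3] constructed a Gurariĭ operator as a Fraïssé limit, and proved that it is universal and unique up to isometries. In [4] they showed that it is generic in the sense of an infinite game, and asked whether its isometric copies are residual in $\mathcal B$. We know of two routes to the answer.

The proof in [1] derives density from the existence and universality theorems of [3] and the homogeneity theorem of Kubiś and Solecki [6]. For the $G_\delta$ property it passes through three successive reformulations of the definition:

1. an approximate version taken from [3];
2. a quantitative stability theorem, proved with John's theorem and two renormings;
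3. a reduction to a countable family of diagrams of rational normed spaces.

A dual form of the result appears in earlier work of Lupini [8, Theorem 1.2(5) and the paragraph after that theorem]. It is stated in terms of closed bifaces of the dual ball of $\mathbb G$. It rests on a general theory of Fraïssé classes generated by injective objects, together with the theory of $M$-ideals and Lindenstrauss spaces.

### What is new

Our contribution is a self-contained proof of Theorem 1 that uses none of this machinery. Put
$$Z=\mathbb G\oplus_\infty\mathbb G,\qquad \|(x,y)\|=\max\{\|x\|,\|y\|\},\qquad \pi(x,y)=y .$$
The proof is organised around the following criterion, which we have not found in the literature.

**Theorem 2.** *An operator $G\in\mathcal B$ is Gurariĭ if and only if there are contractions $\Phi_n\colon Z\to\mathbb G$ such that, for all $x,y\in\mathbb G$,*
$$\Phi_n(x,Gx)\to x,\qquad G\Phi_n(x,y)\to y,\qquad \|\Phi_n(x,y)\|\to\|(x,y)\|. \tag{1}$$

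The difficulty in Theorem 1 is that the definition involves uncountably many diagrams, each subject to a hypothesis $Gi_0=j_0T|_{A_0}$ that a perturbation of $G$ may destroy. Criterion (1) contains no such diagrams or hypothesis, so neither a stability theorem nor rational approximation is needed. Moreover, a single construction proves both the density in Theorem 1 and the necessity of (1).

Two ideas are borrowed from [4]. Wojtaszczyk observed that the coordinate projection of an $\ell_\infty$-sum of universal spaces is a universal operator [4, Example 1.2]. We use his observation relative to the graph of $G$. The device of making an approximate solution exact by changing it on a basis appears in [4, Theorem 2.2].

## 2. A standard extension lemma

The following property of $\mathbb G$ is well known (compare [7] and [2]). We include its proof to keep the paper self-contained.

**Lemma.** *Let $F$ be a finite-dimensional subspace of a normed space $X$. Every operator $S\colon F\to\mathbb G$ with $\|S\|<1$ extends to a contraction $X\to\mathbb G$.*

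*Proof.* Choose $c>1$ with $c^2\|S\|\le1$, and let $Y=S(F)$. Since the unit sphere of $Y$ is compact, finitely many functionals give an operator $q\colon Y\to\ell_\infty^N$ with $\|y\|\le\|qy\|_\infty\le c\|y\|$. For $z\in\mathbb R^N$ put
$$|z|=\inf_{y'\in Y}\big(\|y'\|+\|z-qy'\|_\infty\big).$$
This is a norm, with $c^{-1}\|z\|_\infty\le|z|\le\|z\|_\infty$. Also $|qy|=\|y\|$, because $\|y'\|+\|q(y-y')\|_\infty\ge\|y\|$, with equality at $y'=y$.

By (E), the isometric embedding $q^{-1}\colon(q(Y),|\cdot|)\to\mathbb G$ extends to an operator $r\colon\mathbb R^N\to\mathbb G$ with $\|rz\|\le c|z|\le c\|z\|_\infty$. By the Hahn–Banach theorem in each coordinate, $qS$ extends to $R\colon X\to\ell_\infty^N$ with $\|R\|\le c\|S\|$. Then $rR$ extends $S$, and $\|rR\|\le c^2\|S\|\le1$. ∎

## 3. Proof of Theorems 1 and 2

Let $D_n=\{d_1,\dots,d_n\}$, with $(d_k)$ dense in the unit ball of $\mathbb G$ as above. Let $U_n$ be the set of all $G\in\mathcal B$ for which some contraction $\Phi\colon Z\to\mathbb G$ satisfies, for all $x,y\in D_n$,
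$$\|\Phi(x,Gx)-x\|<\tfrac1n,\qquad \|G\Phi(x,y)-y\|<\tfrac1n,\qquad \|\Phi(x,y)\|>\|(x,y)\|-\tfrac1n. \tag{2}$$
For fixed $\Phi$, these are open conditions on the values of $G$ at finitely many fixed vectors. So $U_n$ is a union of open sets, and is open.

If $G\in\bigcap_nU_n$, then the corresponding contractions $\Phi_n$ satisfy (1). Indeed, (2) gives (1) for $x,y\in\bigcup_nD_n$. Since all the operators are contractions, (1) extends to all $x,y$ in the unit ball, and then to all $x,y\in\mathbb G$ by scaling.

### Step 1. Each $U_n$ is dense.

Fix $H\in\mathcal B$, a finite-dimensional subspace $E\subseteq\mathbb G$ containing $D_n$, and $0<\delta<\frac1{2n}$. It suffices to find $G\in U_n$ with $\|(G-H)|_E\|\le\delta$. Put $\lambda=1-\delta$ and
$$B=E+H(E),\qquad A=E\oplus_\infty B\subseteq Z,\qquad A_0=\{(x,Hx):x\in E\}\subseteq A .$$
Since $\|H\|\le1$, the map $i_0(x,Hx)=x$ is an isometric embedding of $A_0$ into $\mathbb G$. By (E), it extends to a $\delta$-isometric operator $f\colon A\to\mathbb G$.

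For nonzero $a\in A$ we have $\|\lambda fa\|<\|a\|$ and $\|\lambda\pi a\|\le\lambda\|a\|<\|fa\|$. As $A$ is finite-dimensional, both operators
$$\lambda f\colon A\to\mathbb G\qquad\text{and}\qquad \lambda\pi f^{-1}\colon f(A)\to\mathbb G$$
have norm less than $1$. By the Lemma they extend to contractions $\Phi\colon Z\to\mathbb G$ and $G\colon\mathbb G\to\mathbb G$, respectively.

For $x\in E$ we have $Gx=Gf(x,Hx)=\lambda Hx$, so $\|(G-H)|_E\|\le\delta$. For $x,y\in D_n$ we have $(x,y)\in A$ and $\Phi(x,Hx)=\lambda x$. Hence
$$
\begin{aligned}
\|\Phi(x,Gx)-x\|&\le\|Gx-Hx\|+\|\lambda x-x\|\le2\delta,\\
\|G\Phi(x,y)-y\|&=\|\lambda^2y-y\|\le2\delta,\\
\|\Phi(x,y)\|&\ge\lambda^2\|(x,y)\|\ge\|(x,y)\|-2\delta .
\end{aligned}
\tag{3}
$$
Thus $G\in U_n$.

### Step 2. Each $U_n$ contains every Gurariĭ operator.

Suppose that the operator $H$ in Step 1 is Gurariĭ. Apply the definition to $T=\pi|_A\colon A\to B$, with the same $A_0$ and $i_0$, with $B_0=B$, and with $j_0$ the inclusion. It shows that $f$ can be chosen so that also $Hf=\pi|_A$.

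Extend $\lambda f$ to $\Phi$ as before, but now take $G=H$. The estimates (3) still hold, with $\lambda$ in place of $\lambda^2$ in the second line. So $H\in U_n$.

### Step 3. If $G\in\mathcal B$ satisfies (1), then $G$ is Gurariĭ.

Let $y\in\mathbb G$. By (1), for large $n$ the vector $z=\Phi_n(0,y)$ satisfies $\|z\|\le\|y\|$ and $\|y-Gz\|\le\frac12\|y\|$. Repeating this with the remainder $y-Gz$, and summing the resulting series, we obtain:
$$\text{every }y\in\mathbb G\text{ has a $G$-preimage of norm at most }2\|y\|. \tag{4}$$

Now let $\varepsilon$, $T\colon A\to B$, $A_0$, $B_0$, $i_0$, $j_0$ be arbitrary data as in the definition. We may assume $\varepsilon<1$. By (E), extend $i_0$ and $j_0$ separately to $\varepsilon$-isometric operators $u\colon A\to\mathbb G$ and $j\colon B\to\mathbb G$. Define
$$w\colon A\to Z,\qquad wa=(ua,\,jTa).$$
Then $w$ is $\varepsilon$-isometric, because $u$ is and $\|jTa\|<(1+\varepsilon)\|a\|$ for $a\ne0$. For $a\in A_0$, the vector $wa=(i_0a,Gi_0a)$ lies on the graph of $G$. So, by (1), the operators $v_n=\Phi_nw\colon A\to\mathbb G$ satisfy
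$$v_na\to i_0a\ \ (a\in A_0),\qquad Gv_na\to jTa\ \ (a\in A),\qquad \|v_na\|\to\|wa\|\ \ (a\in A). \tag{5}$$

It remains to turn the first two limits into equalities. Choose a basis $a_1,\dots,a_m$ of $A$ whose first $k$ vectors form a basis of $A_0$. By (4) and (5), for each $l>k$ there are vectors $z_{n,l}$ with
$$Gz_{n,l}=jTa_l-Gv_na_l\qquad\text{and}\qquad \lim_{n}z_{n,l}=0 .$$
Define $v_n'\colon A\to\mathbb G$ by
$$v_n'a_l=i_0a_l\quad(l\le k),\qquad v_n'a_l=v_na_l+z_{n,l}\quad(l>k).$$
Checking on the basis gives
$$v_n'|_{A_0}=i_0,\qquad Gv_n'=jT,\qquad \|v_n'-v_n\|\to0 .$$

The functions $a\mapsto\|v_n'a\|$ have a common Lipschitz constant, since $\|v_n\|\le\|w\|$. They converge pointwise to $a\mapsto\|wa\|$, and therefore uniformly on the compact unit sphere of $A$. On that sphere the limit takes its values in a compact subset of $(1-\varepsilon,1+\varepsilon)$. Hence $i=v_n'$ is $\varepsilon$-isometric for large $n$, and $i,j$ are the required extensions.

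### Conclusion

We have proved the implications
$$G\text{ is Gurariĭ}\ \Longrightarrow\ G\in\bigcap_nU_n\ \Longrightarrow\ G\text{ satisfies (1)}\ \Longrightarrow\ G\text{ is Gurariĭ}.$$
This gives Theorem 2, and shows that the set of Gurariĭ operators is exactly $\bigcap_nU_n$. Each $U_n$ is open and dense in the completely metrizable space $\mathcal B$, so Baire's theorem gives Theorem 1. ∎

## 4. Remarks

**The approximate definition.** In [3] the Gurariĭ property is defined by asking only that $\|i|_{A_0}-i_0\|$, $\|j|_{B_0}-j_0\|$ and $\|Gi-jT\|$ be less than $\varepsilon$. Our proof also recovers the known fact that this defines the same class.

Indeed, if $H$ has the approximate property, Step 2 yields a $\delta$-isometric $f$ with $\|f|_{A_0}-i_0\|<\delta$ and $\|Hf-\pi|_A\|<2\delta$. The three errors in (3) are then at most $3\delta$. Taking $\delta<\frac1{3n}$ gives $H\in U_n$ for every $n$, so $H$ is Gurariĭ.

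**Universal operators.** Garbulińska-Węgrzyn and Kubiś [3] proved that every Gurariĭ operator $G$ is universal: for each contraction $T\colon X\to Y$ between separable Banach spaces there are isometric embeddings $i\colon X\to\mathbb G$ and $j\colon Y\to\mathbb G$ with $Gi=jT$. As in [1], this result and Theorem 1 show that the universal operators are residual in $\mathcal B$. Universality was not used in the proofs above.

## References

Statement numbers in [4] and [8] refer to the arXiv versions.

[1] T. Banakh and J. Garbulińska-Węgrzyn, *Gurariĭ operators are generic*, arXiv:2112.02283 (2021).

[2] F. Cabello Sánchez, J. Garbulińska-Węgrzyn and W. Kubiś, *Quasi-Banach spaces of almost universal disposition*, J. Funct. Anal. 267 (2014), 744–771; arXiv:1309.7649.

[3] J. Garbulińska-Węgrzyn and W. Kubiś, *A universal operator on the Gurariĭ space*, J. Operator Theory 73 (2015), 143–158; arXiv:1310.2380.

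[4] J. Garbulińska-Węgrzyn and W. Kubiś, *A note on universal operators between separable Banach spaces*, RACSAM 114 (2020); arXiv:1912.13312.

[5] V. I. Gurariĭ, *Spaces of universal placement, isotropic spaces and a problem of Mazur on rotations of Banach spaces*, Sibirsk. Mat. Zh. 7 (1966), 1002–1013.

[6] W. Kubiś and S. Solecki, *A proof of uniqueness of the Gurariĭ space*, Israel J. Math. 195 (2013), 449–456; arXiv:1110.0903.

[7] J. Lindenstrauss, *Extension of compact operators*, Mem. Amer. Math. Soc. 48 (1964).

[8] M. Lupini, *Fraïssé limits in functional analysis*, Adv. Math. 338 (2018), 93–174; arXiv:1510.05188.

[9] W. Lusky, *The Gurarij spaces are unique*, Arch. Math. (Basel) 27 (1976), 627–635.
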